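\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}

\title{Elliptic Functions and Cohen's Class Number Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of H. Cohen's conjecture on weighted sums of Hurwitz class
numbers, first established by M.H. Mertens. All weights are read off from one
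meromorphic function, whose properties follow from comparing poles and from a
count of binary quadratic forms. No mock modular forms, holomorphic projection or
trace formulas are used.
\end{abstract}

\maketitle

\section{Introduction}
The Hurwitz class numbers $H(N)$ behave irregularly, but it has been known since
the work of L. Kronecker \cite{Kro} that suitable sums of them are elementary
divisor sums. Put
\[
\sigma_k(n):=\sum_{d\mid n}d^k,\qquad
\lambda_k(n):=\frac12\sum_{d\mid n}\min\left(d,\frac nd\right)^k.
\]
A typical example is the relation of M. Eichler \cite{Eic},
\begin{equation}\label{eqEichler}
\sum_{s^2\leq n}H(n-s^2)+\lambda_1(n)=\frac13\sigma_1(n)\qquad(n>0\text{ odd}).
\end{equation}

In 1975, H. Cohen \cite{Coh} proposed an analogue of \eqref{eqEichler} in every
weight. For $q=e^{2\pi i\tau}$, define $q$-series $C_\ell$ by
\begin{equation}\label{eqCohen}
\sum_{\ell=0}^\infty C_\ell(\tau)X^\ell:=
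\sum_{\substack{n>0\\ n\text{ odd}}}\left[\sum_{s^2\leq n}
\frac{H(n-s^2)}{1-2sX+nX^2}+\sum_{k=0}^\infty\lambda_{2k+1}(n)X^{2k}\right]q^n.
\end{equation}
He conjectured that each $C_\ell$ is modular. M.H. Mertens \cite{Mer14} proved this
in the following form, and our purpose is to give a simpler proof.

\begin{theorem}\label{main}
For every $\ell\geq0$, the series $C_\ell$ is a holomorphic modular form of weight
$\ell+2$ on $\Gamma_0(4)$. It is a cusp form if $\ell>0$.
\end{theorem}

We know of three earlier proofs. The first \cite{Mer14} starts from Zagier's
non-holomorphic Eisenstein series of weight $\tfrac32$ and Zwegers' completed
Appell-Lerch sums, and shows by induction that their non-holomorphic contributions
cancel. The second, also by Mertens \cite{Mer16}, applies holomorphic projection to
Rankin-Cohen brackets of Zagier's series and evaluates the result by hypergeometric
identities; see \cite{ORR} for a recent vector-valued version. The third, by
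A.A. Popa \cite{Pop}, identifies $-3C_\ell$ for $\ell>0$ with the generating
function of the traces of the Hecke operators of odd index. This is more than
Theorem~\ref{main} asserts, but it requires the Eichler-Selberg trace formula in
level $4$, which Popa obtains from Eichler-Shimura theory, his work with D. Zagier
\cite{PZ}, and a computation on the Eisenstein subspace.

The proof below needs none of these results. We take two explicit sums of
cotangents $K$ and $L$ in an auxiliary variable $z$ and consider
\[
\Phi=\frac1{2\pi i}\frac{\partial K}{\partial z}+KL.
\]
The functions $K$ and $L$ are determined by their poles, parity and
quasi-periods, and this makes $\Phi$ modular. Once its polar part is removed,
$\Phi$ is determined by two Fourier coefficients in $z$, and these count binary
quadratic forms. In the Taylor expansion at $z=0$, the polar part supplies the
numbers $\lambda_{\ell+1}(n)$, up to an Eisenstein series. Apart from basic complex
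analysis, we use only the Farey tessellation, generators of $\Gamma_0(4)$, and the
Eisenstein series of weight at least $4$ on $\SL_2(\Z)$.

The ingredients have a long history. The idea of finding class numbers by
multiplying Fourier series of elliptic functions is C. Hermite's \cite{Her}, and it
was developed by G. Humbert \cite{Hum}. The splitting of a meromorphic Jacobi form
into a polar and a finite part is due to S. Zwegers \cite{Zwe} and to A. Dabholkar,
S. Murthy and Zagier \cite{DMZ}. The latter authors found the Hurwitz class numbers
in the finite part of a form of weight $2$ and index $1$, and
Lemma~\ref{lemFourier} is in essence their example shifted by a half-period.
Lemma~\ref{lemTaylor} is the weight $2$ case of the development coefficients of
Eichler and Zagier \cite[\S3]{EZ}. B. Williams \cite[Remark 19]{Wil} suggested that
the development coefficients of a real-analytic Jacobi Eisenstein series might
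yield further class number relations. What we add is the observation that the
meromorphic function $\Phi$ gives all of Theorem~\ref{main}, and that in the above
form everything needed about it can be checked directly.

Section~\ref{secPre} recalls a description of $H(N)$ and introduces $\Phi$. Its
Fourier expansion and transformation law are the subject of Section~\ref{secLem}.
In Section~\ref{secProof} we deduce first \eqref{eqEichler} and then
Theorem~\ref{main}.

\section{Preliminaries}\label{secPre}
Throughout, $\tau$ lies in the upper half plane $\bbH$, $z$ is a complex variable,
and
\[
e(t):=e^{2\pi it},\quad q:=e(\tau),\quad w:=e(z),\quad y:=\Im\tau,\quad
j:=4\tau+1,\quad D_t:=\frac1{2\pi i}\frac{\partial}{\partial t}.
\]
The group $\Gamma_0(4)$ is generated by
$\pm\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\4&1\end{smallmatrix}\right)$. So a function $f$ on
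$\bbH$ of period $1$ transforms with even weight $k$ under $\Gamma_0(4)$ as soon as
$f(\tau/j)=j^kf(\tau)$.

\subsection{Class Numbers}
For $N>0$, the number $H(N)$ counts the $\PSL_2(\Z)$-classes of positive definite
integral binary quadratic forms of discriminant $-N$, each class weighted by the
reciprocal of the order of the stabilizer of a form in it. One sets
$H(0):=-\frac1{12}$. The following is a version of a classical count, see
L.J. Mordell \cite{Mor}.

\begin{proposition}\label{propCount}
For $N>0$, the number of solutions of
\[
x_1x_2+x_2x_3+x_3x_1=N
\]
in non-negative integers of equal parity is $3H(N)$, if solutions with a zero entry
are counted with weight $\frac12$. The common parity is that of $N$.
\end{proposition}

\begin{proof}
The map $[A,B,C]\mapsto(x_1,x_2,x_3):=(-B,\,2A+B,\,2C+B)$ is a bijection from the
integral forms of discriminant $-N$ to the integral solutions of equal parity, and
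$B\equiv N\pmod 2$. A non-negative solution has at most one zero entry, so
$A=(x_1+x_2)/2>0$ and its form is positive definite. For a positive definite form
with root $\rho=(-B+i\sqrt N)/(2A)$, the inequalities $x_1,x_2,x_3\geq0$ read
\[
\Re\rho\geq0,\qquad \Re\rho\leq1,\qquad |\rho|^2\geq\Re\rho.
\]
They define the hyperbolic triangle with vertices $0,1,\infty$. Let $\chi$ be $1$
inside this triangle, $\frac12$ on its sides, and $0$ elsewhere. Then our count is
the sum of $\chi(\rho)$ over all positive definite forms of discriminant $-N$. The
$\PSL_2(\Z)$-translates of the triangle form the Farey tessellation of $\bbH$, and
its stabilizer has order $3$. Hence
$\sum_{\gamma\in\PSL_2(\Z)}\chi(\gamma\rho)=3$ for every $\rho\in\bbH$, so that
each class contributes three times its weight.
\end{proof}

\subsection{Sums of Cotangents}
For odd $r\in\Z$ let
\[
t_r(z):=i\cot\pi(z+2r\tau)=\frac{1+wq^{2r}}{1-wq^{2r}}.
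\]
Then $t_r(-z)=-t_{-r}(z)$ and $t_r(z+4\tau)=t_{r+2}(z)$, and $t_r\to\pm1$
exponentially fast as $r\to\pm\infty$. We define meromorphic functions of
$(z;\tau)$ by
\[
K:=\sum_{r\text{ odd}}q^{r^2}w^r\,t_r,\qquad
P:=\sum_{r\text{ odd}}q^{r^2}w^r\,D_zt_r,\qquad
L:=\sum_{\substack{r>0\\ r\text{ odd}}}(t_r+t_{-r}),
\]
and $\Phi:=D_zK+KL$. As functions of $z$, $K$ and $L$ are odd, while $P$ and $\Phi$
are even. Shifting $r$ by $2$ shows that $K$ and $P$ are solutions of
\begin{equation}\label{eqEll}
f(z+1)=f(z),\qquad f(z+4\tau)=q^{-4}w^{-2}f(z),
\end{equation}
and by telescoping we get
\begin{equation}\label{eqEllL}
L(z+1)=L(z),\qquad L(z+4\tau)=L(z)+2.
\end{equation}
Since $(D_zK)(z+4\tau)=q^{-4}w^{-2}(D_zK-2K)(z)$, the function $\Phi$ satisfies
\eqref{eqEll} as well.

All poles of these functions lie in $2\tau+\Omega$, where $\Omega:=\Z+4\tau\Z$.
Among the $t_r$, only $t_{-1}$ is singular at $z=2\tau$. With
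$\eps:=2\pi i(z-2\tau)$ we have $t_{-1}=-2/\eps+O(\eps)$, and so
\begin{equation}\label{eqPoles}
K=-\frac{2}{q\eps}+O(1),\qquad L=-\frac2\eps+O(1),\qquad
P=\frac{2}{q\eps^2}+O(\eps^{-1}).
\end{equation}

From now on, the summation variables $a,c,d$ run over the \emph{positive odd}
integers, $b$ runs over all positive integers, and $m:=(a+d)/2$. On the domain
$|\Im z|<2y$ our functions are holomorphic, and $t_a=1+2\sum_bw^bq^{2ab}$. Using
$t_{-a}(z)=-t_a(-z)$, and writing $d=a+2b$ in the case of $K$ and $P$, we obtain
there the absolutely and locally uniformly convergent expansions
\begin{gather}
K=\sum_{a,d}q^{ad}(w^m-w^{-m}),\qquad
L=2\sum_{b,c}q^{2bc}(w^b-w^{-b}),\label{eqKL}\\
P=\sum_{a<d}(d-a)\,q^{ad}(w^m+w^{-m}).\label{eqP}
\end{gather}

\section{Four Lemmas}\label{secLem}
We begin with the usual theta decomposition.

\begin{lemma}\label{lemTheta}
An entire solution of \eqref{eqEll} has the form
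$f=\sum_{s\in\Z}h_sq^{s^2}w^s$ with $h_{s+2}=h_s$ for all $s$. In particular, it is
even.
\end{lemma}

\begin{proof}
The first equation in \eqref{eqEll} gives an expansion of this shape, and the
second says that $h_{s+2}=h_s$. Thus $h_{-s}=h_s$.
\end{proof}

The next lemma is where the class numbers enter.

\begin{lemma}\label{lemFourier}
We have
\[
\Phi=3P-12\sum_{\substack{n>0\\ n\text{ odd}}}\ \sum_{s^2\leq n}H(n-s^2)\,q^nw^s.
\]
\end{lemma}

\begin{proof}
The function $f:=\Phi-3P$ is even and satisfies \eqref{eqEll}. Hence $wf$ is
invariant under $z\mapsto4\tau-z$, that is, it is an even function of $\eps$. By
\eqref{eqPoles}, the coefficient of $\eps^{-2}$ in $f$ is $(2+4-6)/q=0$. An even
function cannot have a simple pole at the origin, so $f$ is holomorphic at $2\tau$,
and then entire by \eqref{eqEll}.

By Lemma~\ref{lemTheta} it suffices to find the coefficients $h_0$ and $qh_1$ of
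$w^0$ and $w^1$ in $f$. The series \eqref{eqP} contributes to neither, since
$m\geq2$ there, and by \eqref{eqKL}
\[
\Phi=\sum_{a,d}mq^{ad}(w^m+w^{-m})
+2\sum_{a,b,c,d}q^{ad+2bc}\left(w^{m+b}+w^{-m-b}-w^{m-b}-w^{b-m}\right).
\]
The power $w^0$ arises only from $b=m$. By Proposition~\ref{propCount},
\[
h_0=-4\sum_{a,c,d}q^{ad+dc+ca}=-12\sum_{\substack{N>0\\ N\text{ odd}}}H(N)q^N.
\]
The power $w^1$ arises from $a=d=1$ in the first sum and from $b=m\mp1$ in the
second. After division by $q$ this gives
\[
h_1=1-2\sum_{\substack{a,c,d\\ a+d>2}}q^{ad+(a+d-2)c-1}
-2\sum_{a,c,d}q^{ad+(a+d+2)c-1}.
\]
The two exponents equal $x_1x_2+x_2x_3+x_3x_1$ for
\[
(x_1,x_2,x_3)=(a-1,\,d-1,\,c+1)\quad\text{and}\quad(a+1,\,d+1,\,c-1)
\]
respectively. These run through the triples of non-negative even integers with
$x_1+x_2>0$, $x_3>0$ in the first case, and with $x_1,x_2>0$ in the second.
Altogether, a triple occurs twice if it has no zero entry, once if it has exactly
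one, and not at all otherwise. So Proposition~\ref{propCount} and
$H(0)=-\frac1{12}$ give
\[
h_1=-12\sum_{\substack{N\geq0\\ N\text{ even}}}H(N)q^N.
\]
Therefore $f=-12\sum H(N)q^{N+s^2}w^s$, summed over all $N\geq0$ and $s\in\Z$ with
$N+s^2$ odd.
\end{proof}

We now turn to modularity.

\begin{lemma}\label{lemMod}
We have $\Phi(z/j;\tau/j)=j^2e(z^2/j)\,\Phi(z;\tau)$.
\end{lemma}

\begin{proof}
Consider the odd functions
\[
K^*(z):=\frac1j\,e\left(-\frac{z^2}j\right)K\left(\frac zj;\frac\tau j\right),\qquad
L^*(z):=\frac1j\,L\left(\frac zj;\frac\tau j\right)+\frac{2z}j.
\]
We apply \eqref{eqEll}--\eqref{eqPoles} with $\tau/j$ in place of $\tau$. The shifts
$z\mapsto z+j$ and $z\mapsto z+4\tau$ multiply $K^*$ by
\[
e(-2z-j)\quad\text{and}\quad e\left(-\frac{8\tau z+16\tau^2+2z+4\tau}j\right),
\]
both of which equal $q^{-4}w^{-2}$. They increase $L^*$ by $2$ and by
$(2+8\tau)/j=2$. As $j-4\tau=1$, it follows that $K^*$ satisfies \eqref{eqEll} and
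$L^*$ satisfies \eqref{eqEllL}. Their poles lie in
$2\tau+j\Z+4\tau\Z=2\tau+\Omega$. Since $e(-4\tau^2/j)e(-\tau/j)=q^{-1}$, their
principal parts at $2\tau$ are $-2/(q\eps)$ and $-2/\eps$, the same as those of $K$
and $L$.

Thus $K^*-K$ is an odd entire solution of \eqref{eqEll}, and it vanishes by
Lemma~\ref{lemTheta}. Likewise $L^*-L$ is odd, entire and $\Omega$-periodic, and it
vanishes by Liouville's theorem. Hence
\[
\Phi(z;\tau)=D_zK^*+K^*L^*=j^{-2}e(-z^2/j)\,\Phi(z/j;\tau/j),
\]
because the terms $\mp(2z/j)K^*$ in the two summands cancel.
\end{proof}

To return to functions of $\tau$ alone, we define holomorphic functions $\xi_\ell$
on $\bbH$ by the formal power series
\begin{equation}\label{eqXi}
\Xi(\tau,X)=\sum_{\ell=0}^\infty\xi_\ell(\tau)X^\ell:=
\sum_{p=0}^\infty\left(2XD_z-X^2D_\tau\right)^p\Phi\,\Big|_{z=0}.
\end{equation}
The following consequence of Lemma~\ref{lemMod} is standard
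(cf.~\cite[\S3]{EZ}). We include a proof for completeness.

\begin{lemma}\label{lemTaylor}
For even $\ell$, the function $\xi_\ell$ transforms with weight $\ell+2$ under
$\Gamma_0(4)$.
\end{lemma}

\begin{proof}
Clearly $\xi_\ell$ has period $1$, so it is enough to show
$\Xi(\tau/j,X/j)=j^2\,\Xi(\tau,X)$. Taylor's formula and
$\int_0^\infty e^{-t}t^p\,dt=p!$, with $t=-2\pi iu$, give
\begin{equation}\label{eqInt}
\Xi(\tau,X)=-2\pi i\int_0^{i\infty}e(u)\,\Phi(-2Xu;\tau+X^2u)\,du.
\end{equation}
Here the integrand is expanded as an element of $V:=e(u)\,\C[u][[X]]$ and
integrated coefficient by coefficient. Put
\[
z:=-2Xu,\qquad \tau_1:=\tau+X^2u,\qquad J:=4\tau_1+1,\qquad
v:=\frac{ju}J=u-\frac{z^2}J.
\]
The substitution $u\mapsto v$ does not change such integrals. Indeed, each element
of $V$ has a primitive $Y(u)\in V$, and its integral is $-Y(0)$. As $v-u$ is
divisible by $uX$, the primitive $Y(v)$ of the substituted integrand again lies in
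$V$ and has the same value at $u=0$. Now
\[
-2\frac Xjv=\frac zJ,\qquad \frac\tau j+\frac{X^2}{j^2}v=\frac{\tau_1}J,\qquad
dv=\frac{j^2}{J^2}\,du,
\]
so Lemma~\ref{lemMod} at the point $(z;\tau_1)$ yields
\[
e(v)\,\Phi\left(-2\frac Xjv;\ \frac\tau j+\frac{X^2}{j^2}v\right)dv
=j^2e(u)\,\Phi(z;\tau_1)\,du.
\]
By \eqref{eqInt}, integrating this gives the claim.
\end{proof}

\section{Proof of Cohen's Conjecture}\label{secProof}
The operation applied to $\Phi$ in \eqref{eqXi} sends $q^nw^s$ to
$q^n/(1-2sX+nX^2)$. In particular, it sends the term $(d-a)q^{ad}w^{\pm m}$ of
\eqref{eqP} to
\[
\frac{(d-a)\,q^{ad}}{(1\mp aX)(1\mp dX)}
=q^{ad}\sum_{\ell=0}^\infty\left(d^{\ell+1}-a^{\ell+1}\right)(\pm X)^\ell.
\]
For odd $n$ we have
\[
\sum_{ad=n,\ a<d}\left(d^{\ell+1}-a^{\ell+1}\right)
=\sigma_{\ell+1}(n)-2\lambda_{\ell+1}(n).
\]
Therefore Lemma~\ref{lemFourier} and \eqref{eqCohen} give, for all even
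$\ell\geq0$,
\begin{equation}\label{eqKey}
\xi_\ell=6F_{\ell+2}-12C_\ell,\qquad\text{where}\quad
F_k:=\sum_{\substack{n>0\\ n\text{ odd}}}\sigma_{k-1}(n)q^n.
\end{equation}
The case $\ell=0$ recovers Eichler's result.

\begin{theorem}[Eichler \cite{Eic}]\label{thmEichler}
We have $C_0=\frac13F_2=\frac16\xi_0$. In particular, \eqref{eqEichler} holds.
\end{theorem}

\begin{proof}
As $L$ vanishes at $z=0$, we get
$\xi_0=D_zK|_{z=0}=\sum_{a,d}(a+d)q^{ad}=2F_2$ from \eqref{eqKL}. Now use
\eqref{eqKey}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Replacing $s$ by $-s$ in \eqref{eqCohen} shows that $C_\ell=0$ for odd $\ell$, so
let $\ell$ be even. For even $k\geq4$, let
$G_k=\frac12\zeta(1-k)+\sum_{n>0}\sigma_{k-1}(n)q^n$ be the Eisenstein series of
weight $k$ on $\SL_2(\Z)$. Then
\[
F_k(\tau)=G_k(\tau)-(1+2^{k-1})G_k(2\tau)+2^{k-1}G_k(4\tau)
\]
is a modular form on $\Gamma_0(4)$. Hence $C_\ell$ is holomorphic on $\bbH$ and
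transforms with weight $\ell+2$ under $\Gamma_0(4)$, by Lemma~\ref{lemTaylor}
together with \eqref{eqKey} if $\ell\geq2$, or Theorem~\ref{thmEichler} if
$\ell=0$.

At the cusp $i\infty$, the function $C_\ell$ vanishes by definition. For the other
cusps, trivial estimates suffice. In Proposition~\ref{propCount}, the two smallest
entries of a solution are at most $\sqrt N$ and determine the third, so
$H(N)=O(N)$. For $s^2\leq n$ we can write
$1-2sX+nX^2=(1-\alpha X)(1-\overline\alpha X)$ with $|\alpha|=\sqrt n$, so the
coefficient of $X^\ell$ in its reciprocal is $O(n^{\ell/2})$. Also
$\lambda_{\ell+1}(n)\leq n^{(\ell+2)/2}$. Thus the $n$-th coefficient of $C_\ell$ is
$O(n^{(\ell+3)/2})$, and so
\[
C_\ell(\tau)=O\left(y^{-(\ell+5)/2}\right)\qquad(y\to0),
\]
uniformly in $\Re\tau$.

Let $\gamma=\left(\begin{smallmatrix}*&*\\ \mu&\nu\end{smallmatrix}\right)
\in\SL_2(\Z)$ with $\mu\neq0$. The function
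$(\mu\tau+\nu)^{-\ell-2}C_\ell(\gamma\tau)$ has period $4$, since
$\gamma\left(\begin{smallmatrix}1&4\\0&1\end{smallmatrix}\right)\gamma^{-1}
\in\Gamma_0(4)$. For $0\leq\Re\tau\leq4$ and $y\to\infty$ we have
$|\mu\tau+\nu|\asymp y$ and $\Im(\gamma\tau)\asymp1/y$, whence
\[
(\mu\tau+\nu)^{-\ell-2}C_\ell(\gamma\tau)=O\left(y^{(1-\ell)/2}\right).
\]
So its expansion in powers of $q^{1/4}$ has no negative powers, and for
$\ell\geq2$ it has no constant term either. Thus $C_\ell$ is holomorphic at every
cusp, and it is a cusp form if $\ell>0$.
\end{proof}

We close with the first two of the resulting relations (cf.~\cite{Coh,Mer14}).

\begin{corollary}
Write $q\prod_{k\geq1}(1-q^{2k})^{12}=\sum_{n}\beta(n)q^n$. For odd $n>0$,
\begin{align*}
\sum_{s^2\leq n}(4s^2-n)H(n-s^2)+\lambda_3(n)&=0,\\
\sum_{s^2\leq n}(16s^4-12ns^2+n^2)H(n-s^2)+\lambda_5(n)&=-\tfrac13\beta(n).
\end{align*}
\end{corollary}

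\begin{proof}
On $\Gamma_0(4)$ there is no non-zero cusp form of weight $4$, and the above product
spans the cusp forms of weight $6$. The coefficient of $q$ in $C_4$ is
$-\frac{10}{12}+\frac12=-\frac13$.
\end{proof}

\end{document}
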